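\documentclass{elsart}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\begin{frontmatter}
\title{All Kolmogorov-Sinai-q Spectra of Markov Shifts and Other Ergodic Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu and Peng proposed a formula for the Kolmogorov-Sinai-q entropy of a Markov shift, computed from one generator. We determine all the functions of the real parameter $q$ that finite generators can give, for Markov shifts and for every other nonatomic ergodic system of finite entropy $h$. Three elementary conditions, involving the system only through $h$, are necessary and sufficient. The number of atoms of the generator is optimal to within one. The result contains the Takens-Verbitskiy theorem for these systems and Krieger's generator theorem. In particular, if $h<\log k$, there is a $k$-set generator for which the Shannon-McMillan-Breiman convergence is uniform. We also decide exactly when the Liu-Peng formula is realized by some generator.
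\end{abstract}

\begin{keyword}
generalized Kolmogorov-Sinai entropy, R\'enyi entropy, Markov shift, finite generator
\PACS 05.45.-a, 05.20.-y, 02.50.Ga
\end{keyword}
\end{frontmatter}

\section{Introduction}

The Kolmogorov-Sinai (KS) entropy carries Shannon's measure of information into dynamics. Much of its usefulness rests on two facts: every finite generator gives the same value, and every ergodic system of entropy less than $\log k$ has a generator with $k$ atoms \cite{Krieger1}. The entropies of R\'enyi and Tsallis add a parameter $q$, which gives more or less weight to rare orbits. Mes\'on and Vericat \cite{MV1} introduced a dynamical Tsallis entropy. Liu and Peng \cite{LP} revised its definition and proposed that, for a Markov shift with transition matrix $P$ and stationary vector $p$, this KSq entropy is
\begin{equation}
\frac{1-\sum_{i,j}p_iP_{ij}^q}{q-1}. \label{LP}
\end{equation}

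Two rigorous results bear on this proposal. The R\'enyi entropy rate of the natural generator of a Markov shift is given by the Perron eigenvalue of $(P_{ij}^q)$ \cite{RAC}. On the other hand, Takens and Verbitskiy \cite{TV1,TV2} proved that in an aperiodic ergodic system the supremum of the rate over all finite partitions is infinite for $q<1$ and equals the KS entropy for $q>1$; see also \cite{MV2,Fal}. So the rate depends on the generator, and (\ref{LP}) is in general neither of these two quantities. The rate is known to be regular in $q$ under strong mixing assumptions \cite{HV}, while Wu, Li, Xu and Han \cite{WLXH} constructed an ergodic process for which it is discontinuous at $q=1$.

Related inverse problems have been solved when the measure may be chosen. Barral \cite{Barral} characterized the $L^q$-spectra of compactly supported measures on $\mathbb R^d$, with no invariance required. The three conditions used below are the counterparts of his. Kucherenko and Quas \cite{KQ} and Hou, Lin and Tian \cite{HLT} characterized the pressure functions of continuous potentials.

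In this paper the measure-preserving system is given in advance. Our aim is to find the whole set of functions of $q$ produced by its generators, of which the Takens-Verbitskiy theorem describes the upper envelope. The main tool is a generator theorem with a lower bound on the measure of every cylinder. Its proof repaints Rokhlin towers, as in \cite{Krieger1} and in the relative Jewett-Krieger theorem \cite{GW}. The additional step is to insert in each tower, with controlled probability, all the words that later stages can create. To prescribe a spectrum we borrow from \cite{KQ} the idea of attaching Sturmian words to the supporting lines of a convex function, and we use renewal weights with polynomial tails in the manner of Hofbauer \cite{Hof}.

\section{The K-S-q spectrum}

Let $T$ be an invertible ergodic measure-preserving transformation of a nonatomic standard probability space $(X,\mathcal B,m)$, with KS entropy $h<\infty$. An example is the two-sided $(p,P)$ Markov shift, where $P$ is irreducible and is not a permutation matrix. For a finite partition $\cA$ put $\cA^t=\bigvee_{i=0}^{t-1}T^{-i}\cA$, and let $\cA^t(x)$ be the atom containing $x$. Atoms of measure zero are always discarded. Define
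\begin{equation}
Z_t(\cA,q)=\sum_{A\in\cA^t}m(A)^q=\int m(\cA^t(x))^{q-1}\,dm(x). \label{Z}
\end{equation}
We say that $\cA$ has \emph{spectrum} $\Phi:\mathbb R\to(-\infty,\infty]$ if $t^{-1}\log Z_t(\cA,q)\to\Phi(q)$ for every real $q$. For $q\ne1$ the definitions of \cite{LP} then read
\begin{equation}
h_{KSq}(\cA,T)=\frac{\Phi(q)}{1-q},\qquad
h_{KSq}(T)=\frac{1-\exp[(1-q)\sup_{\cA}h_{KSq}(\cA,T)]}{q-1}. \label{def}
\end{equation}

Call $\Phi:\mathbb R\to(-\infty,\infty]$ \emph{$h$-admissible} if
\begin{itemize}
\item[(A1)] $\Phi$ is convex and $\Phi(0)<\infty$;
\item[(A2)] $\Phi(q)\ge(1-q)h$ for all $q$, with equality at $q=1$;
\item[(A3)] $\Phi(\lambda q)\le\lambda\Phi(q)$ for all real $q$ and all $\lambda\ge1$.
\end{itemize}
Such a function is finite on $[0,\infty)$. On $(-\infty,0)$ it is either everywhere finite or everywhere infinite, by (A1) and (A3).

\begin{thm}\label{main}
A function $\Phi$ is the spectrum of a finite generator of $T$ if and only if it is $h$-admissible. In that case, for every integer $k>e^{\Phi(0)}$, the generator can be chosen with at most $k$ atoms. It cannot have fewer than $e^{\Phi(0)}$ atoms.
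\end{thm}

Necessity is elementary. H\"older's inequality makes $\log Z_t$ convex, and $Z_t(\cA,0)\le|\cA|^t$. This gives (A1) and the last assertion. Jensen's inequality in (\ref{Z}) gives $\log Z_t(\cA,q)\ge(1-q)H_1(\cA^t)$, where $H_1$ is the Shannon entropy, and hence (A2). Finally (A3) follows from $\sum a_i^\lambda\le(\sum a_i)^\lambda$.

For sufficiency we construct a partition of entropy $h$ with spectrum $\Phi$, and then enlarge it by the following theorem.

\begin{thm}\label{transfer}
Let $\cP$ be a finite partition with $h(\cP,T)=h$. There are a set $E$ and numbers $\gamma_t\to0$ such that $\cA=\cP\vee\{E,X\setminus E\}$ is a generator and
\begin{equation}
m(\cA^t(x))\ge e^{-\gamma_tt}\,m(\cP^t(x))\qquad\text{for all $t$ and almost all $x$.} \label{unif}
\end{equation}
\end{thm}

By (\ref{Z}) and (\ref{unif}), if $\cP$ has a spectrum then $\cA$ has the same one.

Besides the Shannon-McMillan-Breiman (SMB) theorem, we use four classical results.
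\begin{itemize}
\item \emph{The strong Rokhlin lemma} \cite{Shields}. Given a finite partition, an integer $H$ and $\delta>0$, there is a set $B$, independent of the partition, such that $B,TB,\dots,T^{H-1}B$ are disjoint and $Hm(B)\ge1-\delta$.
\item \emph{The Friedman-Ornstein theorem} \cite{FO}. A finite-valued weak Bernoulli process is isomorphic to a Bernoulli shift.
\item \emph{Sinai's theorem} \cite{Sinai}. Every Bernoulli shift of entropy at most $h$ is a factor of $T$.
\item \emph{Krieger's embedding theorem} \cite{Krieger2}. Suppose a subshift has topological entropy less than $\log k$ and, for each $t$, has no more points of least period $t$ than the full $k$-shift. Then it is topologically conjugate to a subshift of the full $k$-shift.
\end{itemize}

\section{The K-S-q spectra of Markov shifts and ergodic systems}

\subsection{Proof of Theorem \ref{transfer}}\label{tower}

A \emph{marking} is a measurable map $r:X\to\{0,1\}$. A \emph{pair} $(u,v)$ consists of a finite $\cP$-name $u$ with $m(u)>0$ and a binary word $v$ of the same length. Let $m_r(u,v)$ be the measure of the set of points whose $\cP$-name begins with $u$ and whose $r$-name begins with $v$.

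A \emph{rule of range $n$} is a set of pairs, called \emph{legal}, with two properties.
\begin{itemize}
\item[(R1)] A pair is legal if and only if all its restrictions to intervals of length at most $n$ are legal.
\item[(R2)] A pair $(u,v)$ is legal if $v$ contains at most one 1, or if $v$ vanishes outside an interval on which the pair is legal.
\end{itemize}
These imply \emph{gluing}: legal pieces separated by at least $n-1$ zeros form a legal pair, since a window of length $n$ meets at most one piece.

The rule has \emph{size} $\ep$ if each $u$ of length $n$ has at most $e^{\ep n}$ legal partners $v$. Then each $u$ of length $t$ has at most $e^{\ep n\lceil t/n\rceil}$. A marking $r$ \emph{obeys} the rule if all pairs with $m_r(u,v)>0$ are legal.

We construct nonzero markings $r_j$ obeying rules $\cR_j$ of range $n_j$ and size $\ep_j$, where
\[
K_j=2^{j+5},\qquad \ep_{j+1}=5\ep_j/K_j .
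\]
Note that $K_j\ep_j=10\ep_{j-1}\to0$. To start, fix any integer $d\ge2$. Let $\cR_1$ require that distinct 1's be at distance at least $d$, so that $n_1=d$ and $\ep_1=d^{-1}\log(d+1)$. Let $r_1$ be the indicator of the base of a tower of height $d$. Fix also increasing finite partitions $\cQ_j$ that together generate $\mathcal B$.

In describing step $j$ we drop the index and use primes for $j+1$. Take a large multiple $N\ge8n$ of $n$, and put
\[
H=KN,\qquad n'=KH .
\]

\emph{Good atoms.} Let $\cD$ be the join of $\cP$, $\cQ_j$ and the partition defined by $r$. Call the atom $\cD^H(x)$ \emph{good} if
\[
m(\cD^H(x))\ge2^{-N/n}m(\cP^H(x))
\]
and its $r$-name does not contain $N$ consecutive zeros. The total measure $\beta$ of the other atoms tends to zero as $N\to\infty$. For the first condition this is the SMB theorem, since $h(\cD,T)=h(\cP,T)$. The second condition fails with probability at most $3K$ times the probability of $\lfloor N/2\rfloor$ initial zeros, and this tends to zero by ergodicity.

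We take $N$ so large that $\beta\le m_r(u,v)/K$ for all pairs of length at most $n$ with $m_r(u,v)>0$. Each atom of $\cP^H$ contains at most $2^{N/n}$ good atoms. Assign to them distinct \emph{code words}
\[
c_10^{n-1}c_20^{n-1}\cdots c_{N/n}0^{n-1},\qquad c_i\in\{0,1\}.
\]
All words of this form are legal over every name, so $2^{N/n}\le e^{\ep N}$.

\emph{A random legal word.} Given a name $u$ of length $N$, choose a partner $v$ from left to right in blocks of length $n$. Each block is uniform among those that keep the pair built so far legal. The zero block is always available, and there are at most $e^{\ep n}$ choices. Call the resulting law $\Theta_u$. If $I$ is an interval of length $t$ and $(u|_I,w)$ is legal, then
\begin{equation}
\Theta_u(v|_I=w)\ge e^{-\ep(t+3n)}. \label{theta}
\end{equation}
Indeed, extend $w$ by zeros to the blocks meeting $I$ and to the preceding block, if there is one. This prescribes at most $t/n+3$ blocks. By gluing, these choices are permitted whatever was chosen earlier.

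\emph{The new marking.} Take a tower of height $H$ whose base $B$ is independent of $\cD^H$, with $Hm(B)\ge1-1/K$. Put $r'=0$ off the tower. On the column over $x\in B$ let the $r'$-name be
\begin{equation}
0^{6N}\;1\,0^{N-1}\;\mathrm{Ins}\;0^N\;\mathrm{Code}\;0^N\;\mathrm{Old}. \label{column}
\end{equation}
The word Ins has length $N$. Since $m$ is nonatomic, we can choose it as a function on $B$ whose conditional law, given the $\cP$-name $u$ on the levels $[7N,8N)$, is $\Theta_u$. If $\cD^H(x)$ is good, Code is its code word and Old is the $r$-name of $x$ on $[11N,H)$. Otherwise Code and Old consist of zeros. By gluing, $r'$ obeys $\cR$.

\emph{The new rule.} A pair of length at most $n'$ belongs to $\cR'$ if it has at most one 1, or if its restriction to the smallest interval $I$ containing all its 1's has positive $m_{r'}$-measure. Longer pairs are governed by (R1). This is a rule of range $n'$, and $r'$ obeys it. Also $\cR'\subset\cR$, because $r'$ obeys $\cR$.

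To bound its size, fix $u$ of length $n'$. There are at most $n'^2$ choices of $I$, and at most $(H+1)^{K+1}$ choices for the positions of the columns meeting $I$. At most $K$ columns lie inside $I$. Given the $\cP$-name, each of them has at most $e^{\ep N}(2^{N/n}+1)\le2e^{2\ep N}$ possible words. At most two columns meet $I$ partly, and each contributes at most $e^{\ep H}$ words by legality. So, for large $N$, the number of partners of $u$ is at most
\begin{equation}
n'+1+n'^2(H+1)^{K+1}2^Ke^{4\ep H}\le e^{5\ep H}=e^{\ep'n'}. \label{size}
\end{equation}

\emph{Two estimates.} Let $(u,v)\in\cR$ have length $t\le N/2$. It can be placed in at least $N/2$ positions inside Ins. By (\ref{theta}) and the independence of $B$,
\begin{equation}
m_{r'}(u,v)\ge\frac N2\,m(B)\,m(u)\,e^{-\ep(t+3n)}\ge\frac{m(u)}{4K}\,e^{-\ep(t+3n)}. \label{gain}
\end{equation}
Next let $(u,v)$ have length at most $n$, with $m_r(u,v)>0$. It can be placed in at least $H-12N$ positions inside Old. So the set of points that show $(u,v)$ for both $r$ and $r'$ has measure at least
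\begin{equation}
(H-12N)\,m(B)\,(m_r(u,v)-\beta)\ge(1-14/K)\,m_r(u,v). \label{keep}
\end{equation}
Summing over pairs, the $r$-name and the $r'$-name agree on a given window of length $n$ outside a set of measure $14/K$.

\emph{The limit.} Since $\sum_j14/K_j<1/2$, the markings $r_j$ converge almost everywhere to a marking $r_\infty=1_E$. It obeys every $\cR_j$. By (\ref{gain}) at step $j$ and (\ref{keep}) at all later steps,
\begin{equation}
m_{r_\infty}(u,v)\ge\frac{m(u)}{8K_j}\,e^{-\ep_j(t+3n_j)}
\quad\text{for $(u,v)\in\cR_j$ of length $t\le N_j/2$.} \label{final}
\end{equation}
For large $t$ choose $j$ with
\begin{equation}
N_{j-1}/4<t\le N_j/4. \label{scale}
\end{equation}
Then $\ep_jn_j=5K_{j-1}\ep_{j-1}N_{j-1}=o(t)$. Also $\log K_j=o(t)$, since $N_j$ grows at least exponentially. Thus (\ref{final}) gives (\ref{unif}).

\emph{Generation.} Suppose that $x$ lies in the part Old of a good column of step $j$. Such points have measure at least $1-13/K_j$. The word Old contains no $0^N$. Hence the latest occurrence of $0^{6N}1$ in the past of the $r_{j+1}$-name of $x$ is the beginning of its column. The $\cP$-name and Code of that column then determine the good atom, and so they determine $\cQ_j(x)$.

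This decoding uses only the times $[-H_j,H_j]$, a window of length at most $n_{j+1}$. On it the names for $r_{j+1}$ and $r_\infty$ agree outside a set of measure $\sum_{i>j}14/K_i=14/K_j$. Thus a function of the $\cA$-name equals $\cQ_j(x)$ outside a set of measure $27/K_j$. The $\cQ_j$ increase to $\mathcal B$, so $\cA$ is a generator. \qed

\subsection{Words that carry a prescribed spectrum}

Fix an $h$-admissible $\Phi$ and an integer $M\ge2$ with $\ell=\log M\ge2\Phi(0)$. In particular $\ell\ge2h$. A binary word $e_1\cdots e_n$ has \emph{slope} $s\in[0,\ell]$ if, for some $\theta\in[0,1)$,
\[
e_i=\lfloor\theta+is/\ell\rfloor-\lfloor\theta+(i-1)s/\ell\rfloor\qquad(1\le i\le n).
\]
A word may have many slopes. Its subwords inherit them, and it can be extended on both sides with any one of them. The weight $S=\ell\sum e_i$ satisfies $|S-ns|<\ell$. Only $O(n^4)$ words of length $n$ have a slope, because the word is determined by the position of $(s,\theta)$ in an arrangement of $O(n^2)$ lines.

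We shall use several disjoint copies of the alphabet $\{0,1\}$, called colours. To \emph{fill} a word $\tau$ is to attach to each of its 1's a digit from $\{1,\dots,M\}$. This can be done in $e^{S(\tau)}$ ways.

\begin{lem}\label{cores}
There is a set of words, called cores, and a cost $c(\tau)\in[0,\infty)$ for each core, with the following properties. Each core has a slope and is written in one of two colours. A subword of a core is a core, of no greater cost. Moreover:
\begin{itemize}
\item[(C1)] if $\Phi(q)<\infty$, then $(1-q)S(\tau)-qc(\tau)\le|\tau|\Phi(q)+O_q(1)$ for all cores;
\item[(C2)] for each real $q$ there are cores $\tau_n$ of length $n$ such that
\[
n^{-1}[(1-q)S(\tau_n)-qc(\tau_n)]\to\Phi(q).
\]
\end{itemize}
\end{lem}

\begin{pf}
Consider the closed convex set
\[
\Gamma=\{(s,a)\in[0,\infty)^2:\ (1-q)s-qa\le\Phi(q)\text{ for all }q\},
\]
and let $J\subset[0,\Phi(0)]$ be its projection on the first coordinate. At any $q_0\ne0$ with $\Phi(q_0)<\infty$, the function $\Phi$ has a supporting line. Write it as $(1-q)s-qa$. Then $a\ge0$ because $\Phi(1)=0$. Evaluating the line at $2q_0$ and using (A3) gives $s\ge0$. Hence
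\begin{equation}
\Phi(q_0)=\max_{(s,a)\in\Gamma}[(1-q_0)s-q_0a]. \label{support}
\end{equation}

The cores of the first colour are the words with a slope in $J$. Their cost is
\[
c(\tau)=|\tau|\inf\{a:\ (s,a)\in\Gamma\text{ for some slope $s$ of }\tau\}.
\]
They satisfy (C1), and by (\ref{support}) they give (C2) for $q>0$.

Suppose that $\Phi$ is finite everywhere. Then $\Gamma$ is compact, and (\ref{support}) holds also at $q_0=0$ by continuity. The function $g(s)=\max\{a:(s,a)\in\Gamma\}$ is concave on the interval $J$, and so is lower semicontinuous. The cores of the second colour are again the words with a slope in $J$, now with
\[
c(\tau)=|\tau|\inf\{g(s):\ s\in J\text{ is a slope of }\tau\}.
\]
They satisfy (C1). For $q\le0$ the maximum in (\ref{support}) is attained at a point $(s,g(s))$. Take $\tau_n$ of slope $s$. All its slopes are within $2\ell/n$ of $s$, so $c(\tau_n)/n\to g(s)$. This gives (C2).

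Suppose instead that $\Phi=\infty$ on $(-\infty,0)$. The cores of the second colour are then the words of slope $\Phi(0)$, with $c(\tau)=|\tau|^2$. They satisfy (C1) and give (C2) for $q\le0$.

In all cases a subword is shorter and has at least the same slopes, so its cost is no greater. \qed
\end{pf}

We include the empty core, with $S=c=0$. The next lemma says how cores should appear in a process.

\begin{lem}\label{criterion}
Let $\nu$ be the law of a stationary process. Suppose that its words of length $t$ and positive measure are divided into a flat class, on which $\nu(w)=e^{-ht+o(t)}$, and polynomially many other classes. Suppose that each other class is attached to a core $\tau$ with $|\tau|\le t$, and consists of $e^{\Lambda+o(t)}$ words satisfying
\[
(1+c(\tau))^{-C}e^{-o(t)}\le\nu(w)\,e^{\Lambda+c(\tau)}\le e^{o(t)},
\qquad \Lambda=S(\tau)+h(t-|\tau|).
\]
Here $C\ge0$ is constant and the errors are uniform. If, for large $t$, every core of length $t$ has a class attached to it, then the process has spectrum $\Phi$.
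\end{lem}

\begin{pf}
The flat class contributes $\sum\nu(w)\nu(w)^{q-1}\le e^{(1-q)ht+o(t)}$ to $Z_t$. A class attached to $\tau$ contributes $\exp[(1-q)\Lambda-qc(\tau)+o(t)]$, multiplied by a factor between $1$ and $(1+c(\tau))^{-Cq}$.

Suppose that $\Phi(q)<\infty$. For $q\ge0$ the factor is at most 1. For $q<0$ it is at most polynomial in $t$, since (C1) then forces $c(\tau)=O(t)$. So (C1) and (A2) give $Z_t\le e^{t\Phi(q)+o(t)}$.

For the lower bound use the class of the core $\tau_t$ from (C2). For $q\le0$ the factor is at least 1. For $q>0$ it is $e^{o(t)}$, since $c(\tau_t)=O(t)$. \qed
\end{pf}

\subsection{Positive entropy}\label{positive}

Let $h>0$, as is the case for Markov shifts. We build a Bernoulli process of entropy $h$ and spectrum $\Phi$. It is a concatenation of independent blocks, each of probability exactly $e^{-h\cdot\mathrm{length}}$. Only windows that lie inside a block will deviate from the rate $h$.

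Define the \emph{deficit} of a word by $D(\sigma)=h|\sigma|-S(\sigma)$. A \emph{neutral word} is a word of slope $h$ in a third colour, so its deficit lies in $(-\ell,\ell)$. The \emph{defects} $\delta^+$ and $\delta^-$ are the letters 0 and 1 of a fourth colour. There is also a letter $\#$ of weight zero.

For each $G$ fix neutral words $F^\pm$ of length $G$ with $D(F^+)\ge0\ge D(F^-)$. They are obtained with $\theta=0$ and with $\theta$ close to 1. Then
\begin{equation}
h\le\pm D(F^\pm\delta^\pm)\le2\ell. \label{steps}
\end{equation}
A \emph{frame} with parameter $G$ is a word
\[
b=\#\;U\;\tau_b\;V\;\delta^+\;(F^\pm\delta^\pm)^i\;W .
\]
Here $U,V$ are neutral of length $G$, and $W$ is neutral of length $G$ or $G+1$. The word $\tau_b$ is a nonempty core or a single defect, and $|\tau_b|+c(\tau_b)\le\sqrt G$. A defect has cost zero.

Given $U,\tau_b,V$ and a target $y=O(\sqrt G)$, (\ref{steps}) lets us fix the sign and $i=O(\sqrt G)$ so that the deficit before $W$ is within $\ell$ of $y$. For every $W$ we then have $|D(b)-y|\le2\ell$ and $|b|=O(G^{3/2})$. Put $\pi(b)=e^{-D(b)}$.

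The \emph{main frames} are obtained from all $G\ge G_0$ and all $U,\tau_b,V,W$, with target $y=c(\tau_b)+18\log G$. There are $O(G^{15})$ of them for each $G$. Their total $\pi$-weight is therefore less than 1 when $G_0$ is large.

We add further frames to make the total exactly 1. For each $G\ge G_0$ take one frame $b_G$ with $\tau_b=\delta^+$ and target $3\log(G/G_0)$. For large $G_0$, comparison of deficits shows that $b_G$ is not a main frame. The weights $\pi(b_G)$ are within a factor $e^{2\ell}$ of $(G_0/G)^3$. So, for large $G_0$, their sum exceeds 1 and each is at most the sum of the later ones.

Go through the $b_G$ in order, and accept one whenever its weight does not exceed the weight still missing. By induction the missing weight never exceeds the sum of the weights not yet examined, so it tends to zero. The main and accepted frames thus satisfy
\begin{equation}
\sum_b\pi(b)=1,\qquad \sum_b|b|\,\pi(b)\,e^{c(\tau_b)}<\infty. \label{sum}
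\end{equation}
From now on only these frames are used.

Choose frames independently with law $\pi$, fill them uniformly and concatenate them. Each filled frame has probability $\pi(b)e^{-S(b)}=e^{-h|b|}$. The mean length $L$ is finite, so the process has a stationary version $\nu$.

This process is a function of the countable Markov chain that records the current filled frame and the position in it. The chain is irreducible and positive recurrent. It is aperiodic because $W$ has two consecutive lengths. Its transition probabilities therefore converge in total variation, and so $\nu$ is weak Bernoulli.

We now verify the hypotheses of Lemma \ref{criterion}. Let $\sigma$ be a subword of length $t$ of a frame $b$ with parameter $G$. There are two cases.

(i) \emph{$G\le t$.} The word $\sigma$ consists of $O(\sqrt G)$ neutral words and $O(\sqrt G)$ other letters. Hence $D(\sigma)=O(\sqrt t)$. Also $\pi(b)\ge e^{-O(\sqrt t)}$.

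(ii) \emph{$G>t$.} The word $\sigma$ is neutral apart from at most one piece, which is $\#$, a defect or a core. Let $\tau$ be this core, or the empty core if there is none. Then $S(\sigma)=S(\tau)+h(t-|\tau|)+O(1)$. Since $U,\tau_b,V,W$ are arbitrary in main frames, $\sigma$ also occurs in a main frame $b'$ with parameter $G'=\max(G_0,\lceil(t+c(\tau))^2\rceil)$ and
\[
\pi(b')\ge e^{-2\ell-c(\tau)}G'^{-18}.
\]
If $\sigma$ is a prefix or suffix of $b$, then $\tau$ is empty and $\sigma$ can be made a prefix or suffix of $b'$, respectively.

Consider first a filled word $w$ of length $t$ that contains $\#$. It consists of a suffix of a filled frame, some whole filled frames and a prefix. Let $\sigma'$ and $\sigma''$ be the unfilled suffix and prefix. Then
\[
\nu(w)=L^{-1}e^{-ht+D(\sigma')+D(\sigma'')}\,
\pi(b\text{ ends with }\sigma')\,\pi(b\text{ begins with }\sigma'').
\]
By (i) and (ii) this is $e^{-ht+O(\sqrt t)}$. These words form the flat class. Almost every sequence contains $\#$, so $\nu$ has entropy $h$ by the SMB theorem.

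The other classes are the sets of fillings of the words $\sigma$ without $\#$. By (i), (ii) and the count of frames, there are polynomially many of length $t$. Each filling has measure $L^{-1}e^{-S(\sigma)}\Pi(\sigma)$, where $\Pi(\sigma)$ is the sum of $\pi(b)$ over all occurrences of $\sigma$ in frames.

Attach to $\sigma$ the empty core if it has an occurrence of type (i), and otherwise the core $\tau$ of (ii). In both cases $S(\sigma)=\Lambda+O(\sqrt t)$ and
\[
(1+c(\tau))^{-36}e^{-c(\tau)-O(\sqrt t)}\le\Pi(\sigma)\le O(e^{-c(\tau)}).
\]
The upper bound follows from (\ref{sum}), since $c(\tau_b)\ge c(\tau)$ for every frame containing $\sigma$. A core of length $t\ge2$ occurs in some frame, and only in frames with $G\ge t^2>t$. So it is attached to itself.

Lemma \ref{criterion} shows that $\nu$ has spectrum $\Phi$. By the theorems of Friedman-Ornstein and Sinai, $X$ has a finite partition $\cP$ whose process is $\nu$. It has entropy $h$ and spectrum $\Phi$.

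\subsection{Zero entropy}\label{zero}

For $h=0$ there is no Bernoulli factor, and we place the cores directly in towers. The alphabet consists of the filled core letters and a separate blank 0. For a filling $w$ of a nonempty core $\tau$ put
\[
\omega(w)=e^{-S(\tau)-c(\tau)},\qquad \|w\|=|\tau|+c(\tau).
\]

A \emph{$G$-cell} is a word of length $G$ that is blank, except possibly for one filled core $w$ with $\|w\|\le\sqrt G$ lying in its first half. Give a cell containing $w$ the probability $G^{-4}\omega(w)$, and give the blank cell the remaining probability. There are $O(G^{7/2})$ choices of an unfilled core and its position, which is at most $G^4/2$ for large $G$. So every cell has probability at least $e^{-C_1\sqrt G}$, for a constant $C_1$. Since cost is monotone, a filled core $w$ appears at a given position of a random cell with probability at most $\omega(w)$.

Repeat the construction of Section \ref{tower} with $\cP$ trivial and with markings in this alphabet. In (R2) and in the definition of $\cR'$, replace ``at most one 1'' by ``no nonzero letter'', and let $I$ be the smallest interval containing the nonzero letters. Start with $r_1=0$, with only the zero words legal, and with $\ep_1=1$. Take $n_1$ and the $N_j$ to be powers of two, so large that $n_j\ge K_j$ and $C_1/\sqrt{n_j}<\ep_j$. Make the following changes in (\ref{column}).
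\begin{itemize}
\item The marker 1 is replaced by 0.
\item An atom of $\cD^H$ is good if its measure is at least $e^{-\ep N}$. Since $h=0$, we still have $\beta\to0$.
\item Ins is drawn from $\Theta$ with probability $\kappa_j=\exp[-(\ell+1)\sqrt{N_{j-1}}]$, where $N_0=0$. Otherwise it is blank.
\item In every column, Code is replaced by a random word New. For each power of two $G\in[n,N/4]$, with probability $1/G$ it consists of $N/G$ independent $G$-cells. With the remaining probability it is blank.
\end{itemize}
For large $N$ there are at most $Ne^{C_1N/\sqrt n}\le e^{\ep N}$ words New, and hence at most $2e^{3\ep N}$ column words. At most $K+1$ columns meet a window of length $n'$, so (\ref{size}) remains valid. The estimate (\ref{keep}) is unchanged. Thus $r_j\to r_\infty$, and (\ref{final}) holds with the extra factor $\kappa_j$. The rules are no longer nested. Let $\nu$ be the law of the process $r_\infty$.

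\emph{Upper bound.} By induction, all nonzero runs in names of $r_j$, and hence in words of $\cR_j$, are filled cores with $\|w\|\le\sqrt{N_{j-1}}$. These have $\omega(w)\ge\kappa_j$. So any filled core $w$ appears at a given position of Ins with probability at most $\omega(w)$, and the same holds for New. Each of these two zones has measure at most $1/K_j$. Therefore $m_{r_{j+1}}(w)\le m_{r_j}(w)+2\omega(w)/K_j$, and
\begin{equation}
\nu(w)\le\omega(w). \label{upper}
\end{equation}

\emph{Lower bounds.} Take a string of $G$-cells from step $i$, of total length at most $3N_i/4$. It has at least $N_i/(4G)$ positions in New. Using (\ref{keep}) at later steps and $K_i\le G$, its $\nu$-measure is at least
\begin{equation}
(16G^3)^{-1}\times\text{the product of the probabilities of its cells}. \label{cells}
\end{equation}

Let $v=0^aw0^b$ have length $t$, where $w$ is any filled core. Take the least $G$ used at some step with $G\ge\max(2t,\|w\|^2)$. Since $n_{i+1}\le N_i^3$, this $G$ is at most polynomial in $t+\|w\|$. The word $v0^{G-t}$ is a cell, so (\ref{upper}) and (\ref{cells}) give
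\[
(t+\|w\|)^{-O(1)}\omega(w)\le\nu(v)\le\omega(w).
\]
Group these words according to $a$ and the unfilled core. This gives the classes attached to cores in Lemma \ref{criterion}.

It remains to show that every other word $v$ of length $t$ and positive measure has $\nu(v)\ge e^{-o(t)}$. Choose $j$ by (\ref{scale}). We have $v\in\cR_i$ for all large $i$. If $v\in\cR_{i+1}$ with $i\ge j$, then the nonzero letters of $v$ come from a single piece Ins, New or Old of step $i$, because the pieces are separated by $N_i$ zeros. Ins and Old belong to $\cR_i$. Descending in $i$, we find that either $v\in\cR_j$, or $v$ is a subword of some New of a step $i\ge j$, padded with zeros.

In the first case (\ref{final}) applies, and $\kappa_j=e^{-o(t)}$. In the second case $v$ meets at least two cores, so $n_j\le G<2t$. Subwords of cores are cores. Hence $v$ lies in a string of at most $t/G+2\le5t/G$ cells, of total length at most $3N_i/4$. By (\ref{cells}),
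\[
\nu(v)\ge(16G^3)^{-1}e^{-5C_1t/\sqrt G}=e^{-o(t)}.
\]
Lemma \ref{criterion} now shows that the partition defined by $r_\infty$ has spectrum $\Phi$. Its entropy is $0=h$.

\subsection{The number of atoms}

Sections \ref{positive} and \ref{zero} provide a partition $\cP$ of entropy $h$ and spectrum $\Phi$. Theorem \ref{transfer} enlarges it to a generator $\cA$ with the same spectrum. To finish the proof of Theorem \ref{main}, let $k>k_0>e^{\Phi(0)}$. Choose the starting integer $d$ of Section \ref{tower} so large that
\begin{equation}
Z_t(\cP,0)\,(d+1)^{3t/d}\le k_0^t\le k^t-2k^{t/2}\qquad\text{for all }t\ge d. \label{count}
\end{equation}
The last expression is a lower bound for the number of points of least period $t$ in the full $k$-shift.

Refine $\cA$ to $\cA'$ by the counter
\[
f(x)=\min\{i\ge0:T^{-i}x\in E\}\bmod d .
\]
We claim that (\ref{unif}) holds for $\cA'$, with new numbers $\gamma_t\to0$. An atom of $\cA'^t$ is specified by a pair $(u,v)$ and the initial value $f_0$ of the counter. If $v$ begins with 1, the counter adds nothing.

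Otherwise take $j$ as in (\ref{scale}), and $i\in[n_j,n_j+d)$ with $i\equiv f_0\pmod d$. For every extension $u'u$ of positive measure with $|u'|=i$, the pair $(u'u,10^{i-1}v)$ belongs to $\cR_j$ by gluing. Its length is at most $t+2n_j\le N_j/2$. Summing (\ref{final}) over $u'$ shows that the atom has measure at least $m(u)e^{-\ep_j(t+5n_j)}/(8K_j)$. This proves the claim, so $\cA'$ has spectrum $\Phi$.

Let $Y$ be the subshift supporting the $\cA'$-process. It has no point of period less than $d$. Indeed, distinct visits to $E$ are at least $d$ apart, and in the absence of visits the counter has period $d$. For $t\ge d$ the number of words of length $t$ in $Y$ is at most
\[
Z_t(\cP,0)\,d\,(d+1)^{\lceil t/d\rceil}\le k_0^t .
\]
By (\ref{count}), Krieger's embedding theorem applies to $Y$. It yields a generator $\cA''$ with at most $k$ atoms, and an integer $a$ such that each of $\cA'$, $\cA''$ is determined by the name of the other on $[-a,a]$. By (\ref{Z}), $Z_t$ is monotone under refinement. So $Z_t(\cA'',q)$ lies between $Z_{t-2a}(\cA',q)$ and $Z_{t+2a}(\cA',q)$. Thus $\cA''$ has spectrum $\Phi$, and Theorem \ref{main} is proved. \qed

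\section{Application}

The smallest $h$-admissible function is $(1-q)h$. Apply Theorem \ref{main} to it, use $m(A)^q\le Z_t(\cA,q)$, and let $q\to\pm\infty$. This gives a uniform form of the SMB theorem, with the same bound on the number of atoms as in Krieger's theorem.

\begin{cor}
If $h<\log k$, then $T$ has a generator $\cA$ with at most $k$ atoms such that
\[
\max_{A\in\cA^t,\ m(A)>0}\Big|-\frac1t\log m(A)-h\Big|\longrightarrow0 .
\]
For this generator $h_{KSq}(\cA,T)=h$ for every real $q$.
\end{cor}

For $q>1$, Jensen's inequality gives $h_{KSq}(\cA,T)\le h$ for all partitions. So the supremum in (\ref{def}) is attained, by one generator for all $q>1$ at once. For any $s\ge h$ the function $\max\{(1-q)h,(1-q)s\}$ is admissible, and it gives $h_{KSq}(\cA,T)=s$ for all $q<1$. We thus recover the values known from \cite{TV1,TV2}:
\[
h_{KSq}(T)=\infty\quad(q<1),\qquad h_{KSq}(T)=\frac{1-e^{(1-q)h}}{q-1}\quad(q>1).
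\]

Now consider a $(p,P)$ Markov shift, with $h=-\sum p_iP_{ij}\log P_{ij}$. Zero entries of $P$ are omitted from all sums and remain zero in powers. The spectrum of the natural generator is the logarithm of the Perron eigenvalue of $(P_{ij}^q)$. By Theorem \ref{main}, every ergodic system of entropy $h$ has a generator with exactly this spectrum. More generally, two of our systems have the same set of spectra if and only if they have the same KS entropy. The spectrum of a generator therefore cannot show that a system is Bernoulli, or even that it is mixing.

The formula (\ref{LP}) corresponds to the function
\[
\Psi(q)=\log\sum_{i,j}p_iP_{ij}^q .
\]
It was obtained in \cite{LP} by replacing the Markov measure of a cylinder with a product of one-letter weights. We can decide when it is nevertheless the spectrum of some generator. Let $w_+$ be the sum of $p_i$ over the pairs $(i,j)$ at which $P_{ij}$ is largest. Let $w_-$ be the same sum over the pairs at which $P_{ij}$ takes its least positive value.

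\begin{cor}
The function $\Psi$ is the spectrum of a finite generator of the Markov shift if and only if $w_+\ge1$ and $w_-\ge1$. Otherwise it is not the spectrum of any finite partition of any system.
\end{cor}

\begin{pf}
The function $\Psi$ is convex, with $\Psi(1)=0$ and $\Psi'(1)=-h$. So (A1) and (A2) hold. Put $s(q)=\Psi(q)-q\Psi'(q)$. The derivative of $\Psi(\lambda q)/\lambda$ in $\lambda$ is $-s(\lambda q)/\lambda^2$, so (A3) is equivalent to $s\ge0$. Since $s'(q)=-q\Psi''(q)$, the infimum of $s$ is the smaller of its limits at $\pm\infty$. These limits are $\log w_\pm$. Finally, (A3) is necessary for every finite partition of every system. \qed
\end{pf}

For example, if the rows of $P$ are $(\frac12,\frac12)$ and $(1,0)$, then $w_+=\frac13$ and no partition has spectrum $\Psi$.

Liu and Peng also suggested that there is a sensitive value $q^*\in(-2,2)$ at which the entropy turns sharply. Corners of the spectrum can in fact be placed anywhere. Let $h>0$ and let $q_1,q_2,\dots$ be any finite or infinite sequence of reals. Put $\psi_i(q)=(q-q_i)^+$ if $q_i\ge1$, and $\psi_i(q)=(q_i-q)^+$ otherwise. Since $\psi_i(\lambda q)\le\lambda\psi_i(q)+(\lambda-1)|q_i|$, the function
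\[
\Phi(q)=h\Big[1-q+\sum_{i\ge1}\frac{2^{-i}}{1+|q_i|}\,\psi_i(q)\Big]
\]
is $h$-admissible. Its corners are exactly the $q_i$, which may be dense in $\mathbb R$.

The generators constructed here are only measurable. Our results do not restrict the use of interval partitions or other geometric partitions in physical models. They show that a distinguished value of $q$ in the spectrum of such a partition reflects that additional structure, and is not determined by the measure-preserving system alone. We have not settled which admissible spectra can be realized in the borderline case of exactly $k=e^{\Phi(0)}$ atoms.

\end{document}
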